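\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, theorem, latexsym}
\numberwithin{equation}{section}

\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newenvironment{proof}{{\noindent \textbf{Proof}\,\,}}{\hspace*{\fill}$\Box$\medskip}

\def\cc{\mathbb C}
\def\rr{\mathbb R}
\def\dd{\mathbb D}
\def\oc{\widehat{\mathbb C}}
\def\mca{\mathcal A}
\def\mcb{\mathcal B}
\def\mck{\mathcal K}
\def\var{\varepsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{On Schiffer's uniqueness problem for rational obstacles in the plane}
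\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schiffer's problem asks whether a sound-soft obstacle can be recovered from the far-field pattern of a single plane wave. A recent planar example shows that it cannot, unless its shape is restricted. We prove uniqueness for {\it rational obstacles}: the conformal images of the closed unit disc under rational maps of degree at least two. These are the non-circular simply connected quadrature domains with nonsingular boundary, and they are dense among smooth Jordan domains. Each of them is determined among all piecewise algebraic obstacles, for every wave number and every incident direction. The proof describes the complex singularities of the total field by iterating the Schwarz reflection, and shows that an algebraic nodal arc must be a streamline of the potential flow past the obstacle.
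\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main result: one plane wave determines a rational obstacle}

By an {\it obstacle} we mean a non-empty bounded open set $D\subset\rr^2$ with Lipschitz boundary and connected exterior $\rr^2\setminus\overline D$. Fix a wave number $k>0$ and a unit vector $d$. The {\it total field} is the solution $u=e^{ikx\cdot d}+v$ of the problem
$$\Delta u+k^2u=0 \ \text{ in } \rr^2\setminus\overline D,\qquad u|_{\partial D}=0,$$
in which $v$ satisfies the Sommerfeld radiation condition. One has
$$v(x)=|x|^{-1/2}e^{ik|x|}\bigl(v_\infty(x/|x|)+o(1)\bigr),\quad\text{as } |x|\to\infty,$$
and $v_\infty$ is called the {\it far-field pattern}. Schiffer showed that the patterns of infinitely many plane waves determine the obstacle, see \cite{lp, ck}. The following question is named after him.

\medskip

{\bf Problem.} {\it Which obstacles are determined by the far-field pattern of one plane wave?}

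\medskip

Uniqueness holds for obstacles that are small with respect to the wavelength \cite{cs} and for pairs of sufficiently close obstacles \cite{su}. It also holds for balls \cite{liu}, for polygons and polyhedra \cite{cy, ar, lz}, and for obstacles with nowhere analytic boundary \cite{hns}. On the other hand, the recent preprint \cite{non} constructs two different planar obstacles with the same pattern, and shows that only finitely many obstacles of the class considered there can share a pattern. Thus, some restriction on the shape is needed. Analytic boundaries are the difficult case, since the field extends across them and the boundary is not marked by any singularity.

Here we solve the problem for a dense class of obstacles with analytic boundary. No assumption is made on their size or convexity, on the wave number, or on the direction. We identify $\rr^2$ with $\cc$, and denote the unit disc by $\dd$ and the Riemann sphere by $\oc$.

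\begin{definition} An {\it algebraic arc} is a regular real analytic arc contained in a real algebraic curve. An obstacle is {\it piecewise algebraic}, if its boundary is a union of finitely many open algebraic arcs and finitely many points.
\end{definition}

\begin{definition} An obstacle $D$ is {\it rational}, if $D=\varphi(\dd)$, where $\varphi$ is a rational function of degree at least two that is holomorphic and injective in a neighborhood of $\overline{\dd}$.
\end{definition}

\begin{remark} Rational obstacles are exactly the simply connected quadrature domains with nonsingular boundary, other than discs \cite{as}. They are piecewise algebraic. Every Jordan domain with $C^\infty$-smooth boundary is a $C^\infty$-limit of rational obstacles: it suffices to approximate its Riemann map by polynomials.
\end{remark}

\begin{example} The maps $\varphi(t)=t+ct^n$ with $n\geq2$ and $0<|c|<1/n$ define rational obstacles; for $n=2$ they are bounded by lima\c cons. The inversion of a non-circular ellipse with respect to an interior point also bounds a rational obstacle. The piecewise algebraic obstacles include polygons, ellipses, domains bounded by splines or by curves with trigonometric polynomial coordinates, and their finite unions with disjoint closures.
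\end{example}

Our main result is the following.

\begin{theorem} \label{tmain} Let $D$ be a rational obstacle, and let $D'$ be a piecewise algebraic obstacle, not necessarily connected. If they have the same far-field pattern for one wave number $k>0$ and one direction $d$, then $D=D'$.
\end{theorem}

{\bf Addendum to Theorem \ref{tmain}.} {\it The total field of a rational obstacle $D$ vanishes on no algebraic arc in $\rr^2\setminus\overline D$.}

\medskip

In particular, for any given $k$ and $d$ the map from rational obstacles to far-field patterns is injective.

\begin{remark} We do not prove uniqueness for two arbitrary algebraic obstacles. The proof needs the Schwarz reflection of $D$ to be single-valued in $D$, which fails, e.g., for an ellipse. It also needs some point of $D$ to stay in $D$ under all the iterates of this reflection, which fails for a disc. Ellipses and discs are allowed in the role of $D'$.
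\end{remark}

\begin{remark} Several ingredients are classical. The complex representation of solutions is due to Vekua \cite{vek}, and their continuation across an analytic curve by a Volterra equation is due to Lewy \cite{lewy}. Millar \cite{mil} related the singularities of exterior fields to those of the Schwarz function, and Ebenfelt \cite{eb} used the poles of that function in the Pompeiu problem for quadrature domains. The iteration of Schwarz reflections is studied in \cite{lm, llmm}. Our use of normal families is close in spirit to Levin's work on symmetries of Julia sets \cite{lev}. The new points are the control of all the branches of the field (Theorem \ref{tcont}) and the rigidity of its algebraic nodal arcs (Theorems \ref{trig} and \ref{tnod}).
\end{remark}

\subsection{Plan of the proof of Theorem \ref{tmain} and structure of the paper}

We pass to the complex coordinates $z=x_1+ix_2$, $w=x_1-ix_2$. The field is singular along some of the isotropic lines $z=const$ and $w=const$. A complex curve on which the field vanishes acts as a mirror: it reflects a singular line of one family to a singular line of the other one. We find the singular lines by reflecting in $\partial D$, and then show that they leave no room for a second mirror. The proof has five steps.

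\medskip

Step 1. {\it Transport of growth by a mirror} (Subsections 2.1 and 2.2). The field is determined by two functions $f(z)$ and $g(w)$. We show that along a curve on which it is bounded, $f$ and $g$ obey the same exponential bounds (Lemma \ref{lgrow}).

\medskip

Step 2. {\it Construction of a model function $J$} (Subsections 2.3 and 2.4). We take the complex potential of the flow past $D$ in the direction $d$ and extend it by iterated Schwarz reflection. This gives a meromorphic function $J$ on a domain $T\supset\oc\setminus D$. It has finitely many critical values, and its poles accumulate to every point of $\partial T$ (Proposition \ref{pj}).

\medskip

Step 3. {\it Singularities of the field} (Section 3). The function $f$ continues to a multivalued function on $T$ minus a discrete set. We prove that {\it each of its branches grows like $e^{iJ}$} (Theorem \ref{tcont}), and similarly for $g$.

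\medskip

Step 4. {\it Algebraic nodal arcs are level curves of $\im J$} (Section 4). On the complexification of such an arc, the functions $J(z)$ and $\overline{J(\bar w)}$ have the same polar parts at all but finitely many poles, by Steps 1 and 3. A rigidity theorem for branched coverings (Theorem \ref{trig}) shows that their difference is constant.

\medskip

Step 5. {\it End of the proof} (Section 5). The level curves of $\im J$ outside $D$ are unbounded, which yields $D'\subset D$. If $D'\neq D$, then a level curve starting in $D\setminus\overline{D'}$ cannot cross $\partial D'$, and it leads to a pole of $J$. The field is unbounded near this pole, which is a contradiction.

\medskip

We use three standard facts about the direct problem. The total field is continuous up to the boundary. It extends analytically across every analytic boundary arc \cite{mn}. If two obstacles have the same far-field pattern, then their total fields coincide on the unbounded component of $\rr^2\setminus(\overline D\cup\overline{D'})$ (Rellich's lemma, see \cite{ck}).

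\section{Preliminaries}

\subsection{The Helmholtz equation in isotropic coordinates}

\begin{convention} From now on $D=\varphi(\dd)$ is a rational obstacle, $u$ is its total field, and
$$\gamma=\partial D,\qquad E=\oc\setminus\overline D.$$
After a rotation and a homothety, $k=2$ and $d=(1,0)$. Then the incident wave is $e^{i(z+w)}$, the Helmholtz equation becomes $u_{zw}+u=0$, and the real plane is $\{w=\bar z\}$. For a set $S$ and a function $h$ we write
$$S^*=\{\bar z \ | \ z\in S\},\qquad h^*(w)=\overline{h(\bar w)}.$$
The analytic continuation of a germ $h$ along a path $\alpha$ is denoted by $h_\alpha$.
\end{convention}

Fix a point $z_0\in\gamma$, to be specified in Subsection 2.4, and set $w_0=\bar z_0$. For a holomorphic germ $f$ at $z_0$ let $If=\int_{z_0}^zf(s)ds$, and for $\omega\in\cc$ let
\begin{equation}\mck_\omega f=\sum_{n\geq0}\frac{(-\omega)^n}{n!}I^nf=f(z)+\omega\int_{z_0}^zR'(\omega(z-s))f(s)ds,\label{kom}\end{equation}
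where $R(x)=\sum_{n\geq0}(-x)^n/(n!)^2$. Note that $\mck_\omega\mck_{\omega'}=\mck_{\omega+\omega'}$. Set
$$\mca f(z,w)=(\mck_{w-w_0}f)(z).$$
This is a solution of the Helmholtz equation. It is entire in $w$, and it continues in $z$ along every path along which $f$ does. For a germ $g$ at $w_0$ we define $\mcb g(z,w)$ in the same way, with $z$ and $w$ interchanged.

The total field is holomorphic near $(z_0,w_0)$ and vanishes at this point. Uniqueness in the Goursat problem gives
\begin{equation}u=\mca f+\mcb g,\qquad f(z)=u(z,w_0),\quad g(w)=u(z_0,w).\label{repr}\end{equation}
By a {\it branch of $u$} we mean the function $\mca f+\mcb g$ continued along a path in the $z$-plane and a path in the $w$-plane. If these paths are complex conjugate, we get the real analytic continuation of $u$ along the first of them.

\begin{definition} An entire function $U(z,w)$ is {\it moderate}, if for some $C>0$
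$$|U(z,w)|\leq C\exp\left(C\sqrt{(1+|z|)(1+|w|)}\right).$$
\end{definition}

\begin{remark} \label{rmod} The integral in (\ref{kom}) taken over a fixed compact part of the path contributes a moderate function to $\mca f$. In particular, if $f$ continues along a loop $\alpha$, then the continuation of $\mca f$ along $\alpha$ differs from $\mca(f_\alpha)$ by a moderate function.
\end{remark}

\begin{proposition} \label{pvolt} Let $z(t)$, $w(t)$ be holomorphic near a path $\tau$ on a Riemann surface, and let $dz\neq0$ along $\tau$. Let $(z,w)=(z_0,w_0)$ at the starting point of $\tau$. Suppose that germs $h$, $\tilde h$ and an entire function $U$ satisfy
\begin{equation}(\mca h+\mcb\tilde h+U)(z(t),w(t))=0\label{mirr}\end{equation}
near this point. If $\tilde h$ continues along $w\circ\tau$, then $h$ continues along $z\circ\tau$, and (\ref{mirr}) holds along $\tau$.
\end{proposition}

\begin{proof} By (\ref{kom}), relation (\ref{mirr}) is a Volterra equation of the second kind for $h(z(t))$. Its kernel and its free term are holomorphic on a thin disc immersed along $\tau$. The Neumann series converges on this disc and gives the continuation.
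\end{proof}

\subsection{Transport of growth along a curve}

Here we compare the growth of the two summands in (\ref{repr}).

\begin{definition} An {\it approach} is a non-constant meromorphic germ $z(r)$ at $r=0$, restricted to a small interval $0<r\leq r_0$. A {\it weight} for meromorphic germs $h_1(r),\dots,h_j(r)$ is a real $C^1$-smooth function $\Phi(r)$ such that for some $c,\delta>0$ and all small $r>0$
\begin{equation}-r\Phi'(r)\geq c\left(r^{-\delta}+|h_1(r)|+\dots+|h_j(r)|\right).\label{wei}\end{equation}
The symbols $O$ and $o$ refer to the limit $r\to0+$. These notions are invariant under the substitutions $r\mapsto r^N$.
\end{definition}

\begin{lemma} \label{lgrow} Let $z(r)$, $w(r)$ be approaches, at most one of which has a pole at $0$, and let $\Phi$ be a weight for $z(r),w(r)$. Then every moderate function is $O(e^\Phi)$ along $(z(r),w(r))$. Let germs $h$ at $z_0$ and $\tilde h$ at $w_0$ be continued along paths that end with these approaches, and let
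$$(\mca h+\mcb\tilde h)(z(r),w(r))=O(e^{\Phi(r)}).$$
Then $h(z(r))=O(e^{\Phi(r)})$, if and only if $\tilde h(w(r))=O(e^{\Phi(r)})$.
\end{lemma}

\begin{proof} We take $r_0$ so small that (\ref{wei}) holds on $(0,r_0]$. On $[r,2r]$ the moduli of $z$ and $w$ vary by bounded factors. Hence, with some $c'>0$,
\begin{equation}\Phi(r)-\Phi(2r)\geq c'\left(r^{-\delta}+|z(r)|+|w(r)|\right).\label{jump}\end{equation}
One of the functions $z$, $w$ is bounded. Therefore, a moderate function is at most $C\exp(C\sqrt{1+|z|+|w|})$, which is $O(e^\Phi)$ by (\ref{jump}).

By symmetry, it remains to show that $\mca h=O(e^\Phi)$, if and only if $h=O(e^\Phi)$. By Remark \ref{rmod} we may replace the lower limit in $I$ by $z(r_0)$, and regard $I$ and $\mck_\omega$ as operators on continuous functions of $r$. Set
$$\|h\|_r=\max_{[r,r_0]}|h|e^{-\Phi}.$$

{\bf Claim.} {\it There exists a function $h_1$ such that $h_1=O(e^\Phi)$ if and only if $h=O(e^\Phi)$, and}
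\begin{equation}|\mca h-h_1|(r)\leq o(1)\,\|h_1\|_r\,e^{\Phi(r)}.\label{small}\end{equation}

\begin{proof} Case 1): $z(0)$ is finite. We take $h_1=h$. Set $\omega=|w(r)-w_0|$. For $r'\geq r$ let $\ell$ denote the length of the curve $z([r,r'])$; it is bounded by a constant $L$. By (\ref{kom}),
$$|\mca h-h|(r)\leq\|h\|_r\int_{r\leq r'\leq r_0}\ \sum_{n\geq0}\frac{\omega^{n+1}\ell^n}{n!\,(n+1)!}\,e^{\Phi(r')}\,d\ell.$$
On $[r,2r]$ one has $|z'|\leq\kappa|\Phi'|$ with $\kappa=Cr/(1+\omega)$, by (\ref{wei}). Thus, $\Phi(r')\leq\Phi(r)-\ell/\kappa$ there, and this part of the integral is at most
$$(e^{\omega\kappa}-1)e^{\Phi(r)}=o(e^{\Phi(r)}).$$
The remaining part is at most $\exp(2\sqrt{\omega L}+\Phi(2r))$. It is $o(e^{\Phi(r)})$, by (\ref{jump}).

Case 2): $z(0)=\infty$. Then $w_1=w(0)$ is finite. By (\ref{wei}), there is a constant $\kappa$ such that $|z'|\leq\kappa|\Phi'|$ on $(0,r_0]$. Hence, $\|Ih\|_r\leq\kappa\|h\|_r$, and for every $\omega\in\cc$
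$$\|\mck_\omega h-h\|_r\leq(e^{|\omega|\kappa}-1)\|h\|_r.$$
Take $h_1=\mck_{w_1-w_0}h$. The operator $\mck_{w_1-w_0}$ and its inverse $\mck_{w_0-w_1}$ preserve the class $O(e^\Phi)$. The value of $\mca h$ at $r$ is that of $\mck_{w(r)-w_1}h_1$. Since $w(r)\to w_1$, we get (\ref{small}).
\end{proof}

If $h_1=O(e^\Phi)$, then $\mca h=O(e^\Phi)$ by (\ref{small}). Conversely, let $|\mca h|\leq Ce^\Phi$. Choose $r_1$ so that the factor $o(1)$ in (\ref{small}) is less than $\frac12$ for $r\leq r_1$. Then
$$\|h_1\|_r\leq\max\{\|h_1\|_{r_1},\ C+\tfrac12\|h_1\|_r\},$$
so $\|h_1\|_r$ is bounded. Lemma \ref{lgrow} is proved.
\end{proof}

\subsection{Tame coverings}

\begin{definition} Let $Y$ be a connected non-compact Riemann surface. A non-constant holomorphic map $F:Y\to\oc$ is a {\it tame covering}, if

- it has finitely many critical values, and its local degrees are bounded;

- every point of $\oc$ has a neighborhood such that all the components of its preimage are relatively compact in $Y$.
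\end{definition}

Such a map is an ordinary covering over the complement of its critical values. Let a disc in $\oc$ contain no critical value, except maybe for its center. Then each component of its preimage is a disc, on which $F$ has the form $t\mapsto t^m$ in appropriate coordinates.

Let $V\subset\oc$ be a finite set with at least three points that contains $\infty$ and the critical values of $F$. Let $N\geq4$ be divisible by all the local degrees of $F$. The sphere with cone points of order $N$ at $V$ is a compact hyperbolic orbifold. Denote its universal covering by
$$\pi:\dd\to\oc,$$
see \cite[Appendix E]{milnor}. The local degree of $\pi$ equals $N$ over $V$ and one elsewhere. Fix a closed disc $B\subset\dd$ with $\pi(B)=\oc$. We write $y_n\to\infty$, if the points $y_n$ leave every compact subset of $Y$.

\begin{proposition} \label{plift} Let $F:Y\to\oc$ be a tame covering, and let $y_n\to\infty$ in $Y$. There exist holomorphic maps $\iota_n:\dd\to Y$ and points $x_n\in B$ such that
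$$F\circ\iota_n=\pi,\qquad \iota_n(x_n)=y_n,$$
and $\iota_n\to\infty$ uniformly on compact subsets of $\dd$.
\end{proposition}

\begin{proof} Choose $x_n\in B$ with $\pi(x_n)=F(y_n)$. The local degrees of $F$ over a point divide the local degree of $\pi$ over it. Hence, $\pi$ has a local lift sending $x_n$ to $y_n$, and every local lift continues along every path. The monodromy theorem gives $\iota_n$.

Equip $Y$ with the length metric pulled back by $F$ from the sphere. By the second condition of tameness and the compactness of $\oc$, there is a $\delta>0$ such that all the $\delta$-balls in $Y$ are relatively compact. Therefore, the $\delta/2$-neighborhood of a compact set is relatively compact, and hence, so is every bounded set. The diameter of the $\iota_n$-image of a compact subset of $\dd$ is bounded independently of $n$, since $F\circ\iota_n=\pi$. This implies the last statement.
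\end{proof}

\subsection{Iterated Schwarz reflection and the function $J$}

Fix $\rho>1$ so that $\varphi$ is holomorphic and injective near $\{|t|\leq\rho\}$, and let
$$A=\varphi(\{\rho^{-1}<|t|<\rho\}).$$
The {\it Schwarz reflection} is the antiholomorphic map
$$\sigma:D\cup A\to\oc,\qquad\sigma(\varphi(t))=\varphi(1/\bar t).$$
It restricts to an involution of the collar $A$ that fixes $\gamma$ pointwise and exchanges its two sides. It has finitely many critical points. Set
$$\Omega_0=D,\qquad\Omega_{n+1}=\{z\in D \ | \ \sigma(z)\in\Omega_n\},\qquad K=\bigcap_n\Omega_n.$$
The set $\Omega_1$ does not meet $A$. Hence, $\overline{\Omega}_1\subset\Omega_0$, and $\overline{\Omega}_{n+1}\subset\Omega_n$ for all $n$, by induction. Every point of $D$ has a $\varphi$-preimage outside $\overline\dd$, since $\deg\varphi\geq2$. Thus, it has a $\sigma$-preimage in $D$. Therefore, all the $\Omega_n$ are non-empty, and {\it $K$ is a non-empty compact subset of $D$.} Its complement is the increasing union of the open sets
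\begin{equation}O_0=E\cup A,\qquad O_n=O_0\cup P_n,\quad P_n=\{z\in D\cup A \ | \ \sigma(z)\in O_{n-1}\}.\label{on}\end{equation}
Note that $O_0\cap P_n=A$. Let $T$ denote the component of $\oc\setminus K$ containing $O_0$.

Let $\chi(z)=z/c+O(1)$, $c>0$, be the conformal map of $E$ onto $\oc\setminus\overline\dd$ that fixes $\infty$. Set
$$J=c\,(\chi+\chi^{-1}),\qquad a=2c,$$
where $\chi^{-1}=1/\chi$. The function $J$ maps $E$ conformally onto $\oc\setminus[-a,a]$, and $J(z)=z+O(1)$ at infinity. It is real on $\gamma$, so it extends to $O_0$ by reflection. We extend it successively to the sets $P_n$ by the rule
\begin{equation}J(z)=\overline{J(\sigma(z))},\label{jsig}\end{equation}
which already holds on $A$. We get a meromorphic, nowhere locally constant function on $\oc\setminus K$.

\begin{proposition} \label{pj} 1) The function $J$ has finitely many critical values on $\oc\setminus K$, and all the solutions of the equation $J=a$ are multiple.

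2) The map $J:T\to\oc$ is a tame covering.

3) Let points $z_n\in T$ converge to a point of $\partial T$. Then there are path-connected sets $B_n\subset T$ with diameters tending to zero, such that $B_n$ contains $z_n$ and a pole of $J$.
\end{proposition}

\begin{proof} For $z\notin K$ let $n$ be the least number with $\sigma^n(z)\in\overline E$. Near $z$ the function $J$ equals $J\circ\sigma^n$ or its conjugate. On $\overline E$ it has exactly two critical points, and these are its only preimages of $\pm a$ there. The points $z,\sigma(z),\dots,\sigma^{n-1}(z)$ are distinct, so each critical point of $\sigma$ occurs among them at most once. Therefore, the local degrees of $J$ are bounded. Each of its critical values is $\pm a$, or the value of $J$ or $\bar J$ at a critical point of $\sigma$. This proves 1).

There is a $\delta>0$ such that the $J$-image of every path in $\overline D\setminus\Omega_1$ joining $\gamma$ to $\partial\Omega_1$ has spherical diameter at least $\delta$. Indeed, otherwise a Hausdorff limit of such paths would be a non-trivial continuum on which $J$ is constant. Applying $\sigma^n$ and (\ref{jsig}), we get the same bound for the paths in $\overline\Omega_n\setminus\Omega_{n+1}$ joining $\partial\Omega_n$ to $\partial\Omega_{n+1}$. Consider a component of the preimage of a disc of diameter less than $\delta$. If it meets $\oc\setminus\Omega_n$, then it is contained in the compact set $\oc\setminus\Omega_{n+1}$. This proves 2).

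Let us prove 3). Take the maps $\iota_n:\dd\to T$ given by Proposition \ref{plift} for $F=J$, $y_n=z_n$, and set $B_n=\iota_n(B)$. This set contains $z_n$ and a pole. Fix a slightly larger closed disc $B'\subset\dd$. The sets $\iota_n(B')$ leave every compact subset of $T$. Hence, they lie in $D$ for large $n$, and their areas tend to zero. The valence of $\iota_n$ on $B'$ is at most that of $\pi=J\circ\iota_n$. Thus, $\iint_{B'}|\iota_n'|^2\to0$, and $\iota_n'\to0$ uniformly on $B$. This proves 3).
\end{proof}

Let $V_J$ be the finite set formed by $\infty$, the critical values of $J$ on $\oc\setminus K$ and their conjugates. Set
$$\Sigma=T\cap J^{-1}(V_J),\qquad T^\circ=T\setminus\Sigma\subset\cc.$$
The set $\Sigma$ is closed and discrete in $T$. {\it We choose the base point $z_0$ in $\gamma\setminus\Sigma$.}

The complexification $\Gamma$ of the curve $\gamma$ is parametrized by
$$z=\varphi(t),\qquad w=\varphi^*(1/t),\qquad t\in\oc.$$
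The field $u$ vanishes on $\Gamma$ near $(z_0,w_0)$.

\begin{proposition} \label{pgam} At no point of $\Gamma$ are both $z$ and $w$ infinite. One has $z\notin K$ if and only if $w\notin K^*$, and then
\begin{equation}J(z)=J^*(w).\label{jj}\end{equation}
Every path in $T^\circ$ starting at $z_0$ lifts to a path on $\Gamma$ starting at $(z_0,w_0)$. Along the lift one has $dz\neq0$ and $w\in(T^\circ)^*$. The same holds with $z$ and $w$ interchanged.
\end{proposition}

\begin{proof} For $|t|\leq1$ one has $z\in\overline D$ and $\bar w=\sigma(z)$. For $|t|\geq1$ one has $\bar w\in\overline D$ and $z=\sigma(\bar w)$. This and (\ref{jsig}) imply the first two statements. Suppose that $dz=0$ at a point with $z\in T$. Then $|t|>1$, and $\bar w$ is a critical point of $\sigma$, hence of $J$. Therefore, $J(z)=\overline{J(\bar w)}\in V_J$, and $z\in\Sigma$. Thus, the projection $z:\Gamma\to\oc$ is unramified over $T^\circ$, and paths lift. Along a lift the point $\bar w$ starts at $z_0$ and avoids $K$, so it stays in $T$. It avoids $\Sigma$ by (\ref{jj}). The last statement follows by symmetry.
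\end{proof}

\section{Continuation and singularities of the total field}

In this section $f$ and $g$ are the germs from (\ref{repr}). The function $f$ is not single-valued, since the integrals in (\ref{kom}) have periods around its singular points. We show in Subsection 3.1 that all its branches nevertheless have the same dominant growth. In Subsection 3.2 we deduce a restriction on the curves along which $u$ is bounded.

\subsection{Growth of the branches}

An {\it approach in $T$} is an approach $z(r)$ with $z(0)\in T$. It lies in $T^\circ$ for small $r>0$. A weight for $J(z(r))$ is also a weight for $z(r)$, since $J(z)=z+O(1)$ at infinity.

\begin{theorem} \label{tcont} The germ $f$ continues along every path in $T^\circ$ starting at $z_0$. For each of its branches, each approach $z(r)$ in $T$ and each weight $\Phi$ for $J(z(r))$ one has
\begin{equation}f(z(r))=O(e^{\Phi(r)})\iff e^{iJ(z(r))}=O(e^{\Phi(r)}).\label{dom}\end{equation}
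The same holds for $g$, with $T$, $\Sigma$, $J$ replaced by $T^*$, $\Sigma^*$, $J^*$.
\end{theorem}

In the proof we show that the differences of branches belong to the following class.

\begin{definition} A germ at $z_0$ is {\it negligible}, if it continues along every path in $T^\circ$, and each of its branches is $O(e^\Phi)$ for every approach $z(r)$ in $T$ and every weight $\Phi$ for $J(z(r))$. Negligible germs at $w_0$ are defined in the same way by means of $T^*$, $\Sigma^*$, $J^*$.
\end{definition}

\begin{remark} \label{rneg} Negligible germs form a vector space invariant under continuation along loops in $T^\circ$. It contains the entire functions of growth $O(e^{C\sqrt{|z|}})$. Adding a negligible germ to $f$ does not affect (\ref{dom}).
\end{remark}

\begin{proposition} \label{pneg} Let $\mca h+\mcb\tilde h+U=0$ on $\Gamma$ near $(z_0,w_0)$, where $U$ is moderate. If one of the germs $h$, $\tilde h$ is negligible, then so is the other one.
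\end{proposition}

\begin{proof} Let, say, $\tilde h$ be negligible. By Propositions \ref{pgam} and \ref{pvolt}, the germ $h$ continues along every path in $T^\circ$, and the relation holds along the lift of the path. Let the path end with an approach $z(r)$ in $T$, and let $\Phi$ be a weight for $J(z(r))$. After a substitution $r\mapsto r^N$ the lift gives an approach $w(r)$ in $T^*$. By (\ref{jj}), $\Phi$ is a weight for $J^*(w(r))$, hence for $z(r),w(r)$. At most one of these two approaches has a pole. Since $\tilde h=O(e^\Phi)$, Lemma \ref{lgrow} gives $h=O(e^\Phi)$.
\end{proof}

\begin{proof} {\bf of Theorem \ref{tcont}.} We prove the following three statements by induction on $n$, together with their analogues for $g$. The sets $O_n$ are those of (\ref{on}), and all paths start at $z_0$.

(i) The germ $f$ continues along every path in $O_n\setminus\Sigma$.

(ii) For every loop $\alpha$ in $O_n\setminus\Sigma$ the germ $f_\alpha-f$ is negligible.

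(iii) The branches given by (i) satisfy (\ref{dom}) for the approaches with $z(0)\in O_n$.

They imply the theorem, since every compact subset of $T$ lies in some $O_n$.

\medskip

Base: $n=0$. We may take $\rho$ so close to $1$ that $u$ extends analytically to a neighborhood of $\overline A$. Multiply the scattered field $v$ by a smooth cut-off function that equals one near $\overline O_0$ and vanishes deeper in $D$. The product is a radiating function on the whole plane, and it solves the Helmholtz equation with a smooth source supported in $D\setminus\overline A$. It is thus the convolution of the outgoing fundamental solution with this source. Recall that
$$H_0^{(1)}(2\sqrt x)=\frac i\pi R(x)\log x+R_1(x),$$
where $R_1$ is entire, and both $R$ and $R_1$ are $O(e^{C\sqrt{|x|}})$. Hence,
$$u(z,w)=e^{i(z+w)}+\int H_0^{(1)}\left(2\sqrt{(z-s)(w-\bar s)}\right)d\mu(s),$$
where $\mu$ is a finite complex measure with compact support in $D\setminus\overline A$.

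Set $w=w_0$. The logarithms $\log(z-s)$ continue along every path in $O_0\setminus\{\infty\}$, which proves (i). A loop changes them by a multiple of $2\pi i$. Thus, it changes $f$ by an entire function of growth $O(e^{C\sqrt{|z|}})$, which proves (ii). At a finite point of $O_0$ both $f$ and $e^{iJ}$ are bounded. Along an approach to $\infty$ one has
$$f(z)=e^{iw_0}e^{iz}+O(e^{C\sqrt{|z|}}),\qquad J(z)=z+O(1),$$
and $e^{C\sqrt{|z|}}=O(e^\Phi)$. This proves (iii). The germ $g$ is treated in the same way.

\medskip

Induction step. Let us first consider a path $\alpha$ in $P_n\setminus\Sigma$. Its lift to $\Gamma$ is given by $t=\varphi^{-1}(z)$, $|t|<\rho$. The $w$-projection of the lift is the path $\beta=\overline{\sigma\circ\alpha}$, which lies in $(O_{n-1}\setminus\Sigma)^*$. The germ $g$ continues along $\beta$ by the induction hypothesis. Hence, $f$ continues along $\alpha$, by Proposition \ref{pvolt}, and $u=0$ along the lift.

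Let $\alpha$ end with an approach such that $z(0)\in P_n$. Then $\beta$ ends with an approach such that $w(0)\in O_{n-1}^*$. Lemma \ref{lgrow}, the induction hypothesis and (\ref{jj}) give, in turn,
$$f=O(e^\Phi)\iff g=O(e^\Phi)\iff e^{iJ^*(w)}=O(e^\Phi)\iff e^{iJ(z)}=O(e^\Phi).$$

Now let $\alpha$ be a loop. Then its lift and the path $\beta$ are loops too. By Remark \ref{rmod}, one has $\mca(f_\alpha)+\mcb(g_\beta)+U=0$ on $\Gamma$ near $(z_0,w_0)$, with a moderate $U$. Subtracting the equality $\mca f+\mcb g=0$, we get
$$\mca(f_\alpha-f)+\mcb(g_\beta-g)+U=0.$$
The germ $g_\beta-g$ is negligible by the induction hypothesis. Hence, so is $f_\alpha-f$, by Proposition \ref{pneg}.

Thus, (i)--(iii) hold for the paths lying in $O_0\setminus\Sigma$ and for those lying in $P_n\setminus\Sigma$. The intersection of these two open sets is the connected set $A\setminus\Sigma\ni z_0$. Split an arbitrary path in $O_n\setminus\Sigma$ into pieces lying in one of them, and join the splitting points to $z_0$ within $A\setminus\Sigma$. The path becomes a product of finitely many loops and one final path, each of which lies in one of the two sets. Each loop adds a negligible germ to $f$, and negligible germs continue along all the subsequent pieces. Now (i)--(iii) follow from Remark \ref{rneg}. The step for $g$ is symmetric. Theorem \ref{tcont} is proved.
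\end{proof}

\subsection{Curves along which the field is bounded}

\begin{proposition} \label{pbound} Let $z(r)$ and $w(r)$ be approaches in $T$ and $T^*$ respectively, at most one of which has a pole at $0$. Set $F(r)=J(z(r))$, $G(r)=J^*(w(r))$. Suppose that for some $m\geq1$, $c>0$ and all small $r>0$
$$F,G=O(r^{-m}),\qquad\max\{\re(iF),\re(iG)\}\geq cr^{-m}.$$
If some branch of $u$ is bounded along $(z(r),w(r))$, then $\re(iF-iG)$ is bounded.
\end{proposition}

\begin{proof} The functions $\re(iF)$, $\re(iG)$ and $q=\re(iF-iG)$ are given by real Laurent series in $r$. We may assume that $\re(iF)\geq cr^{-m}$ for small $r$. Suppose that $q$ is unbounded. Then it tends to $+\infty$ or to $-\infty$. For small $\var\in(0,1)$ the function
$$\Phi=\re(iF)-\var q$$
is a Laurent series whose leading term is a positive multiple of $r^{-m}$. Hence, it is a weight for $F,G$. By Lemma \ref{lgrow} and Theorem \ref{tcont}, the two functions
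$$|e^{iF}|e^{-\Phi}=e^{\var q},\qquad|e^{iG}|e^{-\Phi}=e^{-(1-\var)q}$$
are either both bounded or both unbounded. But exactly one of them is bounded. This contradiction proves the proposition.
\end{proof}

\begin{corollary} \label{csing} Let $p\in T$ be a finite pole of $J$. For all but finitely many directions $e^{i\theta}$, every real analytic continuation of $u$ along a path in $T^\circ$ is unbounded on the ray $p+re^{i\theta}$, as $r\to0+$.
\end{corollary}

\begin{proof} Take $z(r)=p+re^{i\theta}$ and $w(r)=\bar p+re^{-i\theta}$. Then $G=\bar F$ for real $r$, so
$$\max\{\re(iF),\re(iG)\}=|\im F|,\qquad\re(iF-iG)=-2\im F.$$
Let $m$ be the order of the pole. For all but finitely many directions one has $|\im F|\geq cr^{-m}$, and Proposition \ref{pbound} applies.
\end{proof}

\section{Algebraic nodal arcs}

The main result of this section is the following theorem.

\begin{theorem} \label{tnod} Let the real analytic continuation of $u$ along a path in $T^\circ$ vanish on an algebraic arc in $T^\circ$ through the end of the path. Then $\im J$ is constant on this arc.
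\end{theorem}

We deduce it in Subsection 4.2 from a statement on tame coverings, which does not involve the Helmholtz equation.

\subsection{Rigidity of coverings with common polar parts}

\begin{theorem} \label{trig} Let $X$ be a compact connected Riemann surface, let $Y\neq X$ be a domain in $X$, and let $F,G:Y\to\oc$ be tame coverings. Suppose that the difference $\Psi=F-G$ has only finitely many poles, and that for some $a\in\cc$ all the solutions of the equation $G=a$ are multiple. Then $\Psi$ is constant.
\end{theorem}

The first step of the proof is the next lemma.

\begin{lemma} \label{lbdd} The function $\Psi$ is bounded outside a compact subset of $Y$.
\end{lemma}

\begin{proof} Let $M$ bound the local degrees of $F$ and $G$. Let $L$ exceed the moduli of all their finite critical values. Every component of $\{|F|>L\}$ is a relatively compact disc with a coordinate $t\in\dd$ in which $F=Lt^{-m}$, $m\leq M$. The same holds for $G$. We discard the finitely many discs centered at poles of $\Psi$.

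The center of a remaining disc is a pole of both $F$ and $G$, with the same polar part. Let $t,s\in\dd$ be the coordinates on the two discs around it, so that $F=Lt^{-m}$ and $G=Ls^{-m}$. Multiplying $s$ by a root of unity, we achieve that $s/t\to1$ at the center.

The universal covering of $Y$ is a domain in $\cc$, since $Y$ is non-compact. Lift the inverse coordinate maps to it, with the same lift of the center. After an affine change of the variable in $\cc$ we get univalent functions $\alpha(t)$, $\beta(s)$ on $\dd$ with
$$\alpha(0)=\beta(0)=0,\qquad\alpha'(0)=\beta'(0)=1.$$
By Koebe's theorems \cite{pom}, the image $\beta(\dd)$ contains the disc of radius $\frac14$, and
$$\frac{|t|}{(1+|t|)^2}\leq|\alpha(t)|\leq\frac{|t|}{(1-|t|)^2},\qquad|\beta(s)|\leq\frac{|s|}{(1-|s|)^2}.$$
Hence, $s=\beta^{-1}(\alpha(t))$ is defined for $|t|\leq\frac1{10}$, and $|s|\geq\frac1{20}$ for $|t|=\frac1{10}$. By the maximum principle,
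$$|\Psi|\leq2\cdot20^ML\quad\text{for }|t|\leq\tfrac1{10}.$$
Thus, outside the discarded discs $\Psi$ is bounded on $\{|F|\geq10^ML\}$. By symmetry, it is bounded on $\{|G|\geq10^ML\}$ as well. On the rest of $Y$ both $F$ and $G$ are bounded. The lemma is proved.
\end{proof}

\begin{proof} {\bf of Theorem \ref{trig}.} Let $V$, $N$, $\pi$, $B$ be the objects associated with $F$ in Subsection 2.3. Set
$$P(\zeta)=\prod_{v\in V\setminus\{\infty\}}(\zeta+a-v),\qquad H=P(\Psi).$$
For a sequence $y_n\to\infty$ in $Y$ take the maps $\iota_n$ and the points $x_n\in B$ from Proposition \ref{plift}, and set $\psi_n=\Psi\circ\iota_n$. By Lemma \ref{lbdd}, on each compact subset of $\dd$ the functions $\psi_n$ with large $n$ are holomorphic and uniformly bounded. Passing to a subsequence, we assume that $\psi_n\to\psi$ locally uniformly and $x_n\to x_\infty\in B$. Note that
\begin{equation}\text{all the zeros of the function } \ \pi-\psi_n-a=G\circ\iota_n-a \ \text{ are multiple.}\label{mult}\end{equation}

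{\bf Claim 1.} {\it One has $H(y)\to0$, as $y\to\infty$ in $Y$.}

\medskip

\begin{proof} Let $\mu=\limsup_{y\to\infty}|H(y)|$, which is finite. Choose the $y_n$ so that $|H(y_n)|\to\mu$. Then $|P(\psi)|\leq\mu$ on $\dd$, with equality at $x_\infty$. By the maximum principle, $P(\psi)$ is constant, and hence, $\psi$ is a constant $b$.

Take a point $x\in\dd$ with $\pi(x)=a+b$. By Hurwitz's theorem, the functions in (\ref{mult}) have zeros tending to $x$. These zeros are multiple, so $\pi'(x)=0$. Thus, $a+b\in V$, and $\mu=|P(b)|=0$.
\end{proof}

{\bf Claim 2.} {\it One has $H\equiv0$.}

\medskip

\begin{proof} Extend $H$ by zero to $X\setminus Y$. By Claim 1, the extension is continuous outside the finitely many poles of $\Psi$. Rad\'o's theorem states that a continuous function that is holomorphic outside its zero set is holomorphic \cite{rud}. Thus, $H$ is meromorphic on $X$. Suppose that $H\not\equiv0$. Then it has finitely many zeros.

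Take any sequence $y_n\to\infty$. By Claim 1, $P(\psi)\equiv0$. Hence, $\psi$ is a constant $b$ with $a+b\in V$. Near a point of $\pi^{-1}(a+b)$ choose a coordinate $t$, $|t|<t_0$, in which $\pi=a+b+t^N$. On this disc the functions $\var_n=\psi_n-b$ tend to zero uniformly. For large $n$ they have no zeros there, since the image of the disc under $\iota_n$ avoids the zeros of $H$.

The function in (\ref{mult}) equals $t^N-\var_n(t)$. It has a zero $t_n\to0$, and $t_n\neq0$. This zero is multiple, so
$$\var_n(t_n)=t_n^N,\qquad\frac{\var_n'(t_n)}{\var_n(t_n)}=\frac N{t_n}.$$
For large $n$ the function $-\log|\var_n|$ is positive and harmonic for $|t|<t_0$. By Harnack's inequality, its gradient at $t_n$ is at most a fixed constant $C$ times its value there. This gives
$$\frac N{|t_n|}\leq CN\log\frac1{|t_n|},$$
which is false for large $n$. The claim is proved.
\end{proof}

By Claim 2, the function $\Psi$ takes finitely many values on the connected surface $Y$. Hence, it is constant. Theorem \ref{trig} is proved.
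\end{proof}

\subsection{Proof of Theorem \ref{tnod}}

Let $X$ be the compact normalization of the irreducible complex algebraic curve that contains the given arc $\{w=\bar z\}$. The coordinates $z$ and $w$ are non-constant meromorphic functions on $X$. Let $Y$ be the component of the open set
$$\{y\in X \ | \ z(y)\in T,\ w(y)\in T^*\}$$
that contains the arc. One has $Y\neq X$, since $z$ is surjective and $K\neq\emptyset$. On $Y$ we consider the meromorphic functions
$$F=J\circ z,\qquad G=J^*\circ w.$$

{\bf Claim 1.} {\it The function $F-G$ is holomorphic at every point of $Y$, except maybe for the finitely many points where $z=w=\infty$.}

\medskip

\begin{proof} The given branch of $u$ vanishes on $X$ near the arc. By Theorem \ref{tcont}, it continues along every path in $Y$ that avoids the closed discrete set $z^{-1}(\Sigma)\cup w^{-1}(\Sigma^*)$. The continuation still vanishes on $X$.

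Suppose that $F-G$ has a pole at a point $y\in Y$ where $z$ or $w$ is finite. Let $m$ be the larger of the orders of the poles of $F$ and $G$ at $y$; say, it is attained by $F$. Let $\tau$ be a local parameter at $y$. For an open set of angles $\theta$ one has $\re(iF)\geq cr^{-m}$ on the ray $\tau=re^{i\theta}$, with some $c>0$. For all but finitely many directions the function $\re(iF-iG)$ is unbounded on this ray. Choose $\theta$ with both properties. Since a branch of $u$ vanishes along the ray, we get a contradiction to Proposition \ref{pbound}.
\end{proof}

{\bf Claim 2.} {\it The domain $Y$ is a component of $z^{-1}(T)$ and a component of $w^{-1}(T^*)$.}

\medskip

\begin{proof} Suppose that $Y$ is not a component of $z^{-1}(T)$. Then there is a point $y\in\partial Y$ with $z(y)\in T$ and $w(y)\in\partial T^*$. Choose a neighborhood $W\subset z^{-1}(T)$ of $y$ on which $w-w(y)$ is a power of a local parameter and maps $W$ onto a disc. Take points $y_n\in Y$ tending to $y$.

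By Proposition \ref{pj}, 3), the point $w(y_n)$ is joined to a pole of $J^*$ by a path in $T^*$ whose diameter tends to zero. For large $n$ this path lifts to a path in $W$ starting at $y_n$. The lift lies in $Y$. Thus, poles of $G$ in $Y$ accumulate to $y$. By Claim 1, all but finitely many of them are poles of $F$. This is impossible, since $F=J\circ z$ is meromorphic near $y$. The second statement is symmetric.
\end{proof}

By Claim 2, the maps $z:Y\to T$ and $w:Y\to T^*$ are proper. They have finitely many critical points. Hence, $F$ and $G$ are tame coverings, by Proposition \ref{pj}, 2). All the solutions of the equation $G=a$ are multiple, by Proposition \ref{pj}, 1). Together with Claim 1, this allows us to apply Theorem \ref{trig}, and $F-G$ is constant. On the real arc one has $F-G=J-\bar J=2i\im J$. Theorem \ref{tnod} is proved. \hspace*{\fill}$\Box$

\section{End of the proof of Theorem \ref{tmain}}

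\subsection{Proof of the addendum}

Suppose that $u$ vanishes on an algebraic arc in $\rr^2\setminus\overline D$. Shrinking the arc, we assume that it avoids $\Sigma$. By Theorem \ref{tnod}, $\im J$ is constant on it. The function $J$ maps $\rr^2\setminus\overline D$ conformally onto $\cc\setminus[-a,a]$. Hence, the arc is a part of an unbounded connected analytic curve in $\rr^2\setminus\overline D$: the preimage of a horizontal line or half-line. By analyticity, $u$ vanishes on this whole curve. But $|u(x)|\to1$, as $|x|\to\infty$. The addendum is proved. \hspace*{\fill}$\Box$

\subsection{Coincidence of the obstacles}

Let $D'$ be a piecewise algebraic obstacle with the same far-field pattern as $D$. Let $u'$ be its total field, and set $E'=\oc\setminus\overline{D'}$.

\medskip

{\bf Claim 1.} {\it One has $D'\subset D$, and $u'=u$ on $\rr^2\setminus\overline D$.}

\medskip

\begin{proof} Let $Q$ be the unbounded component of $\rr^2\setminus(\overline D\cup\overline{D'})$. By Rellich's lemma, $u=u'$ on $Q$. Suppose that $Q\neq\rr^2\setminus\overline D$. Then $\partial Q$ has a point $x\notin\overline D$, and $x\in\partial D'$. Since $\partial D'$ is Lipschitz, the exterior of $D'$ is locally connected at $x$. Hence, $\partial Q$ contains a neighborhood of $x$ in $\partial D'$. This neighborhood contains an algebraic arc in $\rr^2\setminus\overline D$. On it $u=u'=0$ by continuity, which contradicts the addendum. Thus, $Q=\rr^2\setminus\overline D$. This implies the claim.
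\end{proof}

{\bf Claim 2.} {\it Let $O\supset E'$ be a domain in $\oc$ such that $u'$ extends to a real analytic function on $O\setminus\{\infty\}$. Then $O\subset T$, and $O$ contains no finite pole of $J$.}

\medskip

\begin{proof} Let $O_T$ be the component of $O\cap T$ containing $E$. The set $O_T\setminus\Sigma$ is connected, and $u'=u$ on $E\setminus\{\infty\}$. Therefore, on $O_T\setminus\Sigma$ the function $u'$ is a continuation of $u$ along paths in $T^\circ$. It is bounded near each finite point of $O_T$. By Corollary \ref{csing}, $O_T$ contains no finite pole.

Suppose that $O_T\neq O$. Then some points $z_n\in O_T$ converge to a point of $O\cap\partial T$, which is finite. The connected sets $B_n$ from Proposition \ref{pj}, 3) lie in $O\cap T$ for large $n$, hence in $O_T$. They contain finite poles, a contradiction.
\end{proof}

Let $\gamma_1',\dots,\gamma_l'$ be the open algebraic arcs that form $\partial D'$, up to finitely many points. The field $u'$ extends analytically across each $\gamma_j'$. Apply Claim 2 to the union of $E'$ and a small disc around an arbitrary point of $\gamma_j'$. We see that $E'$ and the arcs $\gamma_j'$ lie in $T$ and contain no finite poles, and that a continuation of $u$ vanishes on $\gamma_j'$. By Theorem \ref{tnod} and analyticity,
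$$\im J\equiv c_j\quad\text{on }\gamma_j',\qquad j=1,\dots,l,$$
for some constants $c_j$. By continuity, $\im J\in\{c_1,\dots,c_l\}$ at every point of $\partial D'\cap T$ where $J$ is finite. Recall also that $\im J=0$ on $\gamma$.

Suppose that $D'\neq D$. Then the open set $\Omega=D\setminus\overline{D'}\subset T$ is non-empty, and $\partial\Omega\subset\gamma\cup\partial D'$. Since $J$ is an open map, there is a point $x\in\Omega$ such that the number $c=\im J(x)$ differs from $0,c_1,\dots,c_l$ and from the imaginary parts of the finite points of $V_J$.

Consider the horizontal ray $J(x)+[0,+\infty)$. It contains no critical value, and $J$ is a tame covering. Hence, the ray lifts to a path in $T$ that starts at $x$ and converges to a pole $p\in T$. Along this path $J$ is finite and $\im J=c$. Thus, the path does not meet $\partial\Omega$, and
$$p\in\overline\Omega\subset\overline D\cap\overline{E'}.$$
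In particular, $p$ is finite. Since $\partial D'$ is Lipschitz, $E'$ contains a small open sector with vertex $p$. In this sector $u'$ is a continuation of $u$ along paths in $T^\circ$. It is bounded there, being continuous up to $\partial D'$. This contradicts Corollary \ref{csing}. Hence, $D'=D$, and Theorem \ref{tmain} is proved. \hspace*{\fill}$\Box$

\end{document}
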